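\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathsf V}
\newcommand{\sX}{\mathsf X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\bS}{\mathbb S}
\newcommand{\nq}{\nabla_q}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title{The Cauchy problem for the inviscid and non-diffusive\\ FENE dumbbell model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the FENE dumbbell model in $\R^2$ and $\R^3$ when the solvent viscosity and the centre-of-mass diffusion are both zero. For compressible and for incompressible fluids, and for every spring parameter $k>0$, small perturbations of the equilibrium generate unique global strong solutions. In three dimensions we obtain optimal decay rates up to the highest order of derivatives, and an inviscid limit which is uniform in time. Earlier global results use one of the two diffusions to absorb a loss of one derivative in the micro-macro coupling. We cancel this loss by writing the velocity gradient as the material derivative of a strain, which is recovered from the second moment of the distribution function.
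\end{abstract}

\noindent\textbf{Key Words:} FENE dumbbell model; Euler--Fokker--Planck system; global well posedness; decay rates.

\smallskip
\noindent\textbf{AMS Subject Classification 2020:} 76A10, 35Q35, 35Q84, 35B40.

\section{Introduction}
In the FENE (finitely extensible nonlinear elastic) model, a polymer molecule is a pair of beads joined by a spring, and its elongation $q$ lies in the unit ball $B\subset\R^d$; see \cite{Bird}. The density $\rho(t,x)$, the velocity $u(t,x)$ and the polymer distribution $\psi(t,x,q)$ satisfy, for $x\in\R^d$,
\begin{equation}\label{model}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla p=\nu\rho\Delta u+\dv\int_B(\nq U\otimes q-\mathbb I)\psi\,dq,\\
&\psi_t+\dv(u\psi)+\dv_q(\nabla u\,q\,\psi)=\varepsilon\Delta\psi+\dv_q(\nq\psi+\psi\nq U),
\end{aligned}\right.
\end{equation}
with no flux through $\partial B$. Here $(\nabla u)_{ij}=\partial_ju_i$, the spring potential is
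\[U(q)=-k\log(1-|q|^2),\qquad k>0,\]
$\nu\ge0$ is the viscosity, and $\varepsilon\ge0$ is the centre-of-mass diffusion coefficient. We treat two cases together:
\begin{itemize}
\item[(C)] the compressible case $p=P(\rho)$, where $P\in C^\infty(0,\infty)$ and $P'(1)>0$;
\item[(I)] the incompressible case $\rho\equiv1$, where $p$ is the multiplier for $\dv u=0$.
\end{itemize}
In case (I) the viscous term is the physical one. In case (C) it serves only as a regularization.

Most of the theory assumes $\nu>0$. For incompressible fluids, local solutions were constructed in \cite{JLL,ZZ} under restrictions on $k$, and Lin, Liu and Zhang \cite{LLZ} obtained global solutions near equilibrium for another class of potentials. Masmoudi proved global well posedness near equilibrium for all $k>0$ in \cite{M08}, and existence of global weak solutions in \cite{M13}. For viscous compressible FENE models we refer to \cite{BS} for weak solutions with $\varepsilon>0$, to \cite{BM} for local strong solutions, and to \cite{GWYY,LLY2} for global small solutions.

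There are few results for $\nu=0$. Renardy \cite{R91} proved local existence without solvent viscosity, for a class of springs which excludes the FENE law. Luo, Luo and Yin \cite{LLY1} justified a local-in-time inviscid limit in a scaling where the polymer stress vanishes with the viscosity, so that the limiting Euler equations are decoupled from $\psi$. The closest work is that of Yao and Yu \cite{YY}, who proved global stability and decay for the incompressible Euler--FENE model with centre-of-mass diffusion.

For macroscopic constitutive laws, it is known that elasticity and relaxation can replace viscosity. Kim \cite{Kim} and Renardy, Hrusa and Nohel \cite{RHN} treated integral models with smooth memory kernels. Zhu \cite{Zhu} treated a generalized compressible Oldroyd-B model. Liu, Wang and Wen \cite{LWW} proved global existence and optimal decay for the inviscid compressible Oldroyd-B model with stress diffusion. These theorems do not cover \eqref{model}. The FENE stress satisfies no closed equation, and for $k\le1$ even its linearized memory kernel is unbounded.

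This paper concerns \eqref{model} with $\nu=\varepsilon=0$. To our knowledge, strong solutions of this system had not been constructed before, even for short times.

\subsection{Reformulation of the problem}
From now on $\varepsilon=0$ and $\nu\in[0,1]$. The ratio $\rho^{-1}\int_B\psi\,dq$ is transported by the flow, and we assume that it equals $1$. Put
\[y=1-|q|^2,\qquad M=\frac{y^k}{\int_By^k\,dq},\qquad \av{\varphi}=\int_B\varphi M\,dq,\qquad D_t=\partial_t+u\cdot\nabla .\]
Let $\sH=L^2(B,M\,dq)$ and $\sV=\{\varphi\in\sH:\nq\varphi\in\sH\}$, with norms $|\cdot|_\sH$ and $|\cdot|_\sV$. For $F\in\sH^d$, let $\nq^*F\in\sV'$ be the functional $\varphi\mapsto\av{F\cdot\nq\varphi}$. Set $\cL=\nq^*\nq$. The no-flux condition is contained in these definitions. We write
\[\rho=e^n,\qquad \psi=\rho Mf,\qquad f=1+g,\qquad \av g=0,\qquad \kappa=\nabla u,\qquad \beta(n)=P'(e^n).\]
By Lemma \ref{hardy}, the polymer stress equals $\rho\tau$, where $\tau=\tau[g]:=\av{\nq g\otimes q}$ is a symmetric matrix. Thus $W=(n,u,g)$ solves
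\begin{equation}\label{sys}
\left\{
\begin{aligned}
&D_tn+\dv u=0,\\
&D_tu+(\beta(n)\mathbb I-\tau)\nabla n+\nabla\pi-\nu\Delta u=\dv\tau,\\
&D_tg+\cL g=\nq^*(\kappa qf),\\
&W|_{t=0}=W_0=(n_0,u_0,g_0).
\end{aligned}\right.
\end{equation}
In case (C), $\pi=0$. In case (I), $n=0$, $\pi=p$, and we put $\beta=1$. We always assume $\av{g_0}=0$, and in case (I) also $n_0=0$ and $\dv u_0=0$.

Functions of $(x,q)$ are regarded as $\sH$-valued functions of $x$. The norms $\|\cdot\|=\|\cdot\|_{L^2}$, $\|\cdot\|_{L^p}$, $\|\cdot\|_{H^s}$ and the Fourier transform refer to $x$ only, and $\int$ means $\int_{\R^d}dx$. The dissipation is
\[\cD(t)=\|\nabla(n,u)\|_{H^{s-1}}^2+\|\nq g\|_{H^s}^2+\nu\|\nabla u\|_{H^s}^2 .\]
A \emph{strong solution} on $[0,T]$ is a solution $W\in L^\infty(0,T;H^s)\cap C([0,T];H^{s-1})$ with $\cD\in L^1(0,T)$.

\subsection{Main results}
\begin{theorem}\label{T1}
Let $d\in\{2,3\}$, $k>0$, and let $s\ge4$ be an integer. In each of the cases {\rm(C)} and {\rm(I)} there are $\theta_0,C>0$, depending only on $d,k,s,P$, with the following property. If
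\begin{equation}\label{small}
\theta:=\|W_0\|_{H^s}+\|\nq g_0\|_{L^\infty(\R^d\times B)}+\|\nq^2g_0\|_{L^\infty(\R^d;\sH)}\le\theta_0,
\end{equation}
then for every $\nu\in[0,1]$, and in particular for $\nu=0$, problem \eqref{sys} has a unique global strong solution $W^\nu$. It satisfies $\frac12\le f\le\frac32$ and
\begin{equation}\label{bound}
\sup_{t\ge0}\|W^\nu(t)\|_{H^s}^2+\int_0^\infty\cD\,dt\le C\theta^2 .
\end{equation}
Moreover, $\sup_{0\le t\le T}\|W^\nu(t)-W^0(t)\|\le C_T\nu$ for every $T<\infty$.
\end{theorem}

\begin{theorem}\label{T2}
Let $d=3$. If $\theta_0$ is small enough, \eqref{small} holds, and $L:=\|\hat W_0\|_{L^\infty}<\infty$, then
\begin{align}
\|\nabla^jW^\nu(t)\|&\le C_L(1+t)^{-\frac34-\frac j2},\qquad 0\le j\le s,\label{dec1}\\
\|\nabla^jg^\nu(t)\|&\le C_L(1+t)^{-\frac54-\frac j2},\qquad 0\le j\le s-1,\label{dec2}\\
\|W^\nu(t)-W^0(t)\|&\le C_L\,\nu\label{dec3}
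\end{align}
for all $t\ge0$ and $\nu\in[0,1]$. There is also a constant $C_*=C_*(k,s,P)$ such that, if $|(\hat n_0,\hat u_0)(\xi)|\ge C_*\theta(L+\theta)>0$ for a.e.\ $\xi$ near $0$, then
\begin{equation}\label{dec4}
\inf_{t\ge0}\,(1+t)^{\frac34+\frac j2}\|\nabla^j(n^\nu,u^\nu)(t)\|>0,\qquad 0\le j\le s .
\end{equation}
\end{theorem}

\begin{remark}
No compatibility condition is imposed at $|q|=1$. For example, $g_0=0$ is allowed with any small $(n_0,u_0)\in H^s$. The number $L$ need not be small, and it is finite when $W_0\in L^1$. We do not treat large data or a non-constant ratio $\rho^{-1}\int_B\psi\,dq$.
\end{remark}

Let us describe the difficulty and the method. For $|\alpha|=s$, the usual energy estimate leaves the term
\[\int\av{g\,(\nabla\partial^\alpha u)q\cdot\nq\partial^\alpha g},\]
which contains $s+1$ derivatives of $u$. It can be absorbed if $\nu>0$, and it can be integrated by parts in $x$ if $\varepsilon>0$. For $\nu=\varepsilon=0$ it has to be cancelled.

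We start from two ideas in \cite{LWW}. The first is that the equation of the stress yields dissipation for the velocity. The second, credited there to \cite{Zhu}, is to replace a top-order $\dv u$ by a material derivative of the density and to integrate by parts in time. We apply both ideas to the second moment $\av{g\,q\otimes q}$. Inverting a Korn-type operator, we construct from it a curl-free matrix field $E$ such that $D_tE$ equals the \emph{whole} gradient $\nabla\partial^\alpha u$ up to controlled terms. Integration by parts in time then produces a bilinear form in $E$ and $D_tE$. This form is the sum of a symmetric part, which is a time derivative, and a null form. In case (C) the null form leaves a term with $\dv\partial^\alpha u$, which combines with the continuity equation into one more time derivative. The coefficients of the symmetric part involve the singular force $\nq U$. We control their time derivatives, for all $k>0$, by a smoothing estimate for $e^{-t\cL}\nq^*$.

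Several other tools are borrowed. Cubic corrections of the energy are in the spirit of \cite{HITW}. The weight $1/f$ comes from relative entropy, as in \cite{JLLO}. The conjugation in Lemma \ref{micro} is based on Kramers' steady state for potential flows \cite{Bird}. Hardy inequalities were introduced for this model in \cite{M08}. We also use Bakry--\'Emery gradient bounds \cite{BGL} and Fourier splitting \cite{Sch}.

Section \ref{s2} contains the energy estimate without loss of derivatives. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{s3} and \ref{s4}. The Appendix collects the facts about $\cL$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $d,k,s,P$.

\section{Linearization of the reformulated system}\label{s2}
By Lemma \ref{BE}, $2k|\varphi|_\sH^2\le|\nq\varphi|_\sH^2$ when $\av\varphi=0$; we use this without comment. On such functions $\mathcal B=\nq\cL^{-1}$ is bounded in $\sH$, and $\varphi=\nq^*\mathcal B\varphi$.

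We need two linearizations. Let $\mathbb P$ be the identity in case (C) and the Leray projector in case (I), and let $\beta_0=\beta(0)$. Linearizing at the equilibrium, we write \eqref{sys} as
\begin{equation}\label{lin0}
\left\{
\begin{aligned}
&n_t+\dv u=S_1, &&S_1=-u\cdot\nabla n,\\
&u_t+\beta_0\nabla n-\nu\Delta u-\mathbb P\dv\tau=S_2, &&S_2=\mathbb P\big(\tau\nabla n-u\cdot\nabla u-(\beta(n)-\beta_0)\nabla n\big),\\
&g_t+\cL g=\nq^*(\kappa q+S_3), &&S_3=\kappa qg-\mathcal B(u\cdot\nabla g).
\end{aligned}\right.
\end{equation}
We put $S=(S_1,S_2,S_3)$.

Next, fix $\nu\in[0,1]$ and a strong solution $W$ on $[0,T]$ such that
\begin{equation}\label{apriori}
\theta\le\delta,\qquad \sup_{[0,T]}\|W\|_{H^s}^2+\int_0^T\cD\,dt\le\delta^2 .
\end{equation}
Here $\delta>0$ is small, depending only on $d,k,s,P$. Sobolev's inequality gives
\begin{equation}\label{sob}
\|\nabla W\|_{L^\infty}+\|\tau\|_{W^{1,\infty}}\le C\cD^{1/2}.
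\end{equation}
Derivatives of $W$, and differences of solutions, satisfy the following system for $Z=(N,v,G)$, where $K=\nabla v$ and $\av G=0$:
\begin{equation}\label{lin}
\left\{
\begin{aligned}
&D_tN+\dv v=R_1,\\
&D_tv+(\beta(n)\mathbb I-\tau)\nabla N+\nabla\tilde\pi-\nu\Delta v=\dv\tau[G]+R_2,\\
&D_tG+\cL G=\nq^*(\kappa qG+Kqf+F).
\end{aligned}\right.
\end{equation}
In case (C), $\tilde\pi=0$. In case (I), $N=R_1=0$. We put $R=(R_1,R_2)$.

\begin{proposition}\label{key}
Assume \eqref{apriori}. There are a function $b\ge0$ with $\int_0^Tb\,dt\le C\delta$ and a time-dependent quadratic form $\cQ$ with $c\|Z\|^2\le\cQ[Z]\le C\|Z\|^2$ such that the following holds. If $Z\in C([0,T];L^2)$ solves \eqref{lin} and $K,\nq G,R,F\in L^2(0,T;L^2)$, then
\begin{equation}\label{keyest}
\frac d{dt}\cQ[Z]+2\nu\|K\|^2+\|\nq G\|^2\le C(b+\cD^{1/2})\|Z\|^2+C\|R\|\|Z\|+C\|F\|^2 .
\end{equation}
\end{proposition}

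The point is that $K$ does not occur on the right-hand side. The proof uses two lemmas. In the first one, $\sX$ is the Banach space with norm
\[|\varphi|_\sX=|\varphi|_\sV+\av{y^{-1}|\nq\varphi|}.\]
Since $k>0$, we have $W^{1,\infty}(B)\subset\sX$.

\begin{lemma}\label{micro}
Assume \eqref{apriori}. There are functions $\Theta_1,\Theta_2\ge0$ of $t$ alone, with $\|\Theta_1\|_{L^1(0,T)}+\|\Theta_2\|_{L^2(0,T)}\le C\delta$, such that along almost every particle path $g\in W^{1,1}(0,T;\sX)$ and
\begin{equation}\label{microest}
|g|_{W^{1,\infty}(B)}\le C\delta,\qquad |D_tg|_\sX\le\Theta:=\Theta_1+\Theta_2,\qquad |\nq^2g|_\sH^2\le C\delta(\delta+\Theta).
\end{equation}
\end{lemma}

\begin{proof}
We have $D_t\kappa=\nabla D_tu-\kappa^2$, and in case (I) $\Delta\pi=\dv\dv\tau-\operatorname{tr}\kappa^2$. Since $s\ge4$ and $\nu\le1$, the momentum equation gives
\[\|D_t\kappa\|_{L^\infty}\le C\|D_t\kappa\|_{H^2}\le C\cD^{1/2}.\]
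The flow of $u$ is bi-Lipschitz on $[0,T]$. Fix a particle path outside a null set, and denote $D_t$ by a dot. Then $|\kappa|\le C\delta$, $|\dot\kappa|\le C\cD^{1/2}$, and $f$ is the unique solution in $L^2(0,T;\sV)\cap H^1(0,T;\sV')$ of
\begin{equation}\label{FP}
\dot f=-\nq^*J,\qquad J=\nq f-\kappa qf,\qquad f(0)=f_0 .
\end{equation}

\emph{Step 1: the Lipschitz bound.} Let $\kappa^+$ and $\kappa^-$ be the symmetric and antisymmetric parts of $\kappa$. Put $\zeta=\frac12\kappa q\cdot q$ and $\tilde f=e^{-\zeta}f$, so that $J=e^\zeta(\nq\tilde f-\kappa^-q\tilde f)$. We test \eqref{FP} with $e^{-\zeta}\varphi$. Since $M$ is radial, $\kappa^-q\cdot\nq$ is antisymmetric in $\sH$, and we obtain
\begin{equation}\label{conj}
e^{-\zeta}\dot f+\cL\tilde f=\kappa^Tq\cdot\nq\tilde f-(\kappa^+q\cdot\kappa^-q)\tilde f .
\end{equation}
With $V=\dot\zeta+\kappa^+q\cdot\kappa^-q$, this reads
\[\tilde f(t)=e^{-t\cL}\tilde f(0)+\int_0^te^{-(t-t')\cL}\big(\kappa^Tq\cdot\nq\tilde f-V\tilde f\big)(t')\,dt'.\]
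Note that $|V|_{W^{1,\infty}(B)}\le C(\delta^2+\cD^{1/2})$. Apply the first bound in \eqref{grad} to $\tilde f(0)$ and $V\tilde f$, and the second to $\kappa^Tq\cdot\nq\tilde f$. The Picard iterates then converge in $W^{1,\infty}(B)$, uniformly on $[0,T]$. By uniqueness the limit is $\tilde f$, so $\lambda=\sup_t|\nq\tilde f|_{L^\infty(B)}$ is finite. From $\av{e^\zeta\tilde f}=1$ we get $|\tilde f-1|\le C\delta+2\lambda$. The same bounds and $\|\cD^{1/2}\|_{L^2(0,T)}\le\delta$ now give $\lambda\le C\delta(1+\lambda)$. Hence $\lambda\le C\delta$, which proves the first estimate. In particular $|J|\le C\delta$.

\emph{Step 2: the time derivative.} Let $\mathcal K(t)=e^{-t\cL}\nq^*$. By Lemma \ref{smooth}, $\mathcal K(t):\sV^d\to\sX$ has norm at most $\gamma(t)$, where $\gamma\in L^1(0,\infty)$. Also $|J(0)|_\sV\le C\delta$ by \eqref{small} and \eqref{apriori}. With $*$ denoting convolution on $(0,t)$, consider
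\[w=-\mathcal K(\cdot)J(0)+\mathcal K*(\dot\kappa qf^\sharp+\kappa qw),\qquad f^\sharp(t)=f_0+\int_0^tw\,dt' .\]
This linear Volterra equation has a solution $w\in L^1(0,T;\sX)$, by contraction in the norm $\int_0^Te^{-At}|w|_\sX\,dt$ with $A$ large. Integrating it in time gives $f^\sharp=e^{-t\cL}f_0+\mathcal K*(\kappa qf^\sharp)$. So $f^\sharp$ solves \eqref{FP}, and therefore $f^\sharp=f$ and $w=\dot g$. By Step 1,
\[|\dot g|_\sX\le C\delta\gamma+C\gamma*\cD^{1/2}+C\delta\,\gamma*|\dot g|_\sX .\]
For small $\delta$, the series $\gamma_*=\gamma+C\delta\,\gamma*\gamma+(C\delta)^2\gamma*\gamma*\gamma+\cdots$ has $L^1$ norm at most $2\|\gamma\|_{L^1}$. Iteration gives the second estimate with $\Theta_1=C\delta\gamma_*$ and $\Theta_2=C\gamma_**\cD^{1/2}$. These functions do not depend on the path.

\emph{Step 3: second derivatives.} Testing \eqref{FP} with $\dot g$ gives $|\dot g|_\sH^2=-\av{J\cdot\nq\dot g}\le C\delta\Theta$. By \eqref{conj} and \eqref{bochner},
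\[|\nq^2\tilde f|_\sH\le|\cL\tilde f|_\sH\le C|\dot g|_\sH+C\delta .\]
The third estimate follows from $f=e^\zeta\tilde f$.
\end{proof}

In the rest of this section, $\Lambda=\|\nq G\|+\|F\|$. Thus $\|G\|\le C\Lambda$.

\begin{lemma}\label{strain}
Under the assumptions of Proposition \ref{key}, there is a matrix field $E(t,x)$, depending linearly on $G(t)$, such that
\begin{equation}\label{E}
\partial_lE_{ij}=\partial_jE_{il},\qquad \|E\|\le C\|G\|,\qquad \|D_tE-K\|\le C\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Put $m[G]=\av{G\,q\otimes q}$, $m=m[g]$ and $a_0=\av{q_1^2}$. Since $|g|+|J|\le C\delta$, we have $|m|+|D_tm|\le C\delta$. Testing \eqref{lin}$_3$ with $q\otimes q$ gives
\begin{equation}\label{mG}
D_tm[G]=a_0(K+K^T)+Km+mK^T+r_1,\qquad \|r_1\|\le C\Lambda .
\end{equation}
Define a Fourier multiplier on matrix fields by
\[\widehat{\cR Y}(\xi)=a_0^{-1}\Big(\hat Ye-\tfrac12(e\cdot\hat Ye)e\Big)\otimes e,\qquad e=\xi/|\xi| .\]
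It is bounded on $L^2$, and every field in its range satisfies the first identity in \eqref{E}. Since $\hat K=i\hat v\otimes\xi$, we have $a_0\cR(K+K^T)=K$. The symbol satisfies $|\eta|\,|\cR(\xi)-\cR(\eta)|\le C|\xi-\eta|$. Hence, by Young's inequality,
\[\|[D_t,\cR]Y\|\le C\|\widehat{\nabla u}\|_{L^1}\|Y\|\le C\delta\|Y\| .\]
We define $E$ by the equation
\[E=\cR\big(m[G]-Em-mE^T\big).\]
The map $E\mapsto\cR(Em+mE^T)$ has norm at most $C\delta$ on $L^2(\R^d)$ at each time. The same holds on the space of $E$ with $E,D_tE\in L^2(0,T;L^2)$. So $E$ is well defined, belongs to the latter space, and satisfies $\|E\|\le C\|G\|$. By \eqref{mG}, $r=D_tE-K$ satisfies
\[r=\cR\big(r_1-rm-mr^T-E\,D_tm-(D_tm)E^T\big)+[D_t,\cR]\big(m[G]-Em-mE^T\big).\]
Thus $\|r\|\le C\Lambda+C\delta\|r\|$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We write $X\simeq X'$ if $|X-X'|\le C\mathfrak e$, where
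\[\mathfrak e=\delta\Lambda^2+\|F\|\Lambda+\cD^{1/2}\|Z\|(\|Z\|+\Lambda)+\Theta\|Z\|\|G\|+\|R\|\|Z\| .\]
We use $\frac d{dt}\int Y=\int(D_tY+Y\dv u)$. In each application the last term is $\simeq0$ by \eqref{sob}. Product rules involving $G$ are applied along particle paths. They are justified by \eqref{microest} and by smooth approximation of $G$ in $L^2(0,T;\sV)\cap H^1(0,T;\sV')$.

For matrices $A,A'$ define
\[h_A=Aq\cdot\nq\log f,\qquad \ell=\av{G\,\nq\log f\otimes q},\qquad \bS(A,A')=\av{f\,Aq\cdot(\nq^2\log f)A'q}.\]
Then $A:\ell=\av{Gh_A}$, $|\ell|\le C\delta|G|_\sH$, and the form $\bS$ is symmetric. Integration by parts in $q$ (Lemma \ref{hardy}) gives
\[\bS(A,A')=\av{(Aq\cdot\nq U-\operatorname{tr}A-h_A)\,A'q\cdot\nq g}-(A'A):\tau ,\]
and this formula defines $\bS$ at every time. Since $|\nq U|\le2k/y$, Lemma \ref{micro} yields
\begin{equation}\label{Sbound}
|\bS|+|\tau|\le C\delta,\qquad |D_t\bS|+|D_t\tau|\le C\Theta .
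\end{equation}

\emph{Step 1: the weighted energy.} Let $\Phi=G/f$. Then $\nq G-\kappa qG=f\nq\Phi+\Phi J$. We test \eqref{lin}$_3$ with $\Phi$ and \eqref{FP} with $-\frac12\Phi^2$. The terms containing $J$ cancel, and we find
\[\tfrac12D_t\av{G^2/f}+\av{f|\nq\Phi|^2}=\av{(Kqf+F)\cdot\nq\Phi}=K:\tau[G]-K:\ell+\av{F\cdot\nq\Phi}.\]
Here we used $f\nq\Phi=\nq G-G\nq\log f$. The same identity shows that $\int\av{f|\nq\Phi|^2}\simeq\|\nq G\|^2$. Next, test \eqref{lin}$_1$ with $\beta(n)N$ and \eqref{lin}$_2$ with $v$. By \eqref{sob},
\[\frac12\frac d{dt}\int\big(\beta N^2+|v|^2\big)+\nu\|K\|^2\simeq-\int K:\tau[G]-\int N\,K:\tau .\]
Adding the two relations gives
\begin{equation}\label{Ea}
\frac12\frac d{dt}\int\big(\beta N^2+|v|^2+\av{G^2/f}\big)+\nu\|K\|^2+\|\nq G\|^2\simeq-\int K:\ell-\int N\,K:\tau .
\end{equation}
Both terms on the right lose a derivative.

\emph{Step 2: the equation of $\ell$.} For a constant matrix $A$, test \eqref{lin}$_3$ with $h_A$:
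\[A:D_t\ell=\av{fKq\cdot\nq h_A}+\av{G\,D_th_A}-\av{(\nq G-\kappa qG-F)\cdot\nq h_A}.\]
The first term on the right equals $\bS(K,A)+(AK):\tau$. By \eqref{microest},
\[|D_th_A|_\sH\le C\Theta|A|,\qquad |\nq h_A|_\sH\le C\big(\delta+(\delta\Theta)^{1/2}\big)|A| .\]
At each point $(t,x)$ we may now take $A=E(t,x)$. Since $(\delta\Theta)^{1/2}\Lambda\|G\|\le\delta\Lambda^2+\Theta\|G\|^2$, we get
\[\int E:D_t\ell\simeq\int\bS(K,E)+\int(EK):\tau .\]
In the last term we integrate by parts twice and use $\partial_jE_{il}=\partial_lE_{ij}$:
\[\int E_{il}\,\partial_jv_l\,\tau_{ij}=\int(E:\tau)\dv v+\int v_l\big(E_{ij}\partial_l\tau_{ij}-E_{il}\partial_j\tau_{ij}\big)\simeq\int(E:\tau)\dv v .\]
The equality holds for curl-free $E\in L^2$ by mollification.

\emph{Step 3: the corrections.} Step 2, \eqref{E}, \eqref{Sbound}, \eqref{sob} and \eqref{lin}$_1$ give
\begin{align}
\frac d{dt}\int E:\ell&\simeq\int K:\ell+\int\bS(K,E)+\int(E:\tau)\dv v,\label{Eb}\\
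-\frac12\frac d{dt}\int\bS(E,E)&\simeq-\int\bS(K,E),\label{Ec}\\
\frac d{dt}\int N\,E:\tau&\simeq\int N\,K:\tau-\int(E:\tau)\dv v .\label{Ed}
\end{align}
The symmetry of $\bS$ is used in \eqref{Ec}. The right-hand sides of \eqref{Ea}--\eqref{Ed} add up to zero. We therefore define
\[\cQ[Z]=\int\Big(\beta N^2+|v|^2+\av{G^2/f}+2E:\ell-\bS(E,E)+2N\,E:\tau\Big),\]
and obtain
\[\frac d{dt}\cQ[Z]+2\nu\|K\|^2+2\|\nq G\|^2\le C\mathfrak e .\]
The last three terms of $\cQ$ are bounded by $C\delta\|Z\|^2$, so $\cQ[Z]$ is equivalent to $\|Z\|^2$. Finally,
\[\Theta\|Z\|\|G\|\le\Theta_1\|Z\|^2+C\Theta_2\|Z\|\|\nq G\| .\]
Young's inequality and the smallness of $\delta$ give \eqref{keyest} with $b=\Theta_1+\Theta_2^2+\cD$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s3}
We first solve the problem for $\nu>0$, with bounds independent of $\nu$, and then let $\nu\to0$.

\begin{proposition}[local existence]\label{local}
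Let $\nu\in(0,1]$ and $W_0\in H^s$. Then \eqref{sys} has a strong solution $W\in C([0,T_0];H^s)$, where $T_0>0$ depends only on $\nu$ and on an upper bound for $\|W_0\|_{H^s}$.
\end{proposition}

\begin{proof}
In case (I) this is proved in \cite{M08}. We recall the argument in a form which covers both cases. Let $T\le1$, and let $u$ have norm at most $A$ in $L^\infty(0,T;H^s)\cap L^2(0,T;H^{s+1})$, with $\mathbb Pu=u$. Solve the linear equations \eqref{sys}$_1$ and \eqref{sys}$_3$ along the paths of $u$. Since $H^s$ is an algebra, the usual energy estimate is
\[\frac d{dt}\|(n,g)\|_{H^s}^2+\|\nq g\|_{H^s}^2\le C\big(1+\|u\|_{H^{s+1}}^2\big)\big(1+\|(n,g)\|_{H^s}^2\big).\]
So $(n,g)$ is bounded in $L^\infty H^s$, and $\nq g$ in $L^2H^s$, by a constant $C_A$ depending on $A$ and $\|W_0\|_{H^s}$. We have $\tau=\av{(\nq U\otimes q-\mathbb I)g}$, so \eqref{H2} with $\epsilon=\sqrt T$ gives $\|\tau\|_{L^2H^s}\le C_AT^{\sigma/2}$. Define $\bar u$ by
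\[\bar u_t-\nu\Delta\bar u=\mathbb P\big(\dv\tau+\tau\nabla n-\beta(n)\nabla n-u\cdot\nabla u\big),\qquad \bar u(0)=u_0 .\]
The right-hand side has norm at most $C_AT^{\sigma/2}$ in $L^2H^{s-1}$. Hence $u\mapsto\bar u$ preserves the ball of radius $A=C_\nu(1+\|u_0\|_{H^s})$ when $T$ is small.

For two velocities $u,u'$ in this ball, the $L^2$ energy estimate gives
\[\|(n-n',g-g')\|_{L^\infty L^2}+\|\nq(g-g')\|_{L^2L^2}\le C_A\|u-u'\|_{L^2H^1}.\]
By \eqref{H2} again, the two right-hand sides differ in $L^2H^{-1}$ by at most $C_AT^{\sigma/2}\|u-u'\|_{L^\infty L^2\cap L^2H^1}$. For small $T$ the map is thus a contraction in $L^\infty L^2\cap L^2H^1$, where the ball is closed. At the fixed point, $u\in C([0,T];H^s)$ by the heat equation. For $|\alpha|\le s$ we have $D_t\partial^\alpha n\in L^2_{t,x}$, $\partial^\alpha g\in L^2_{t,x}(\sV)$ and $D_t\partial^\alpha g\in L^2_{t,x}(\sV')$. This gives $(n,g)\in C([0,T];H^s)$.
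\end{proof}

\begin{proposition}[a priori estimate]\label{ap}
There are $\delta,C_1>0$, independent of $\nu\in(0,1]$ and $T$, such that every strong solution $W\in C([0,T];H^s)$ which satisfies \eqref{apriori} also satisfies
\[\sup_{[0,T]}\|W\|_{H^s}^2+\int_0^T\cD\,dt\le C_1^2\theta^2 .\]
\end{proposition}

The next two lemmas are stated under the assumptions of this proposition. We put $\mu(t)=\|(W,\tau)\|_{L^\infty}^2$, so that $\mu\le C\delta^2$ by \eqref{Sbound}, and
\[\mathcal N_0=\delta\cD,\qquad \mathcal N_j=(b+\cD^{1/2}+\mu)\|\nabla^jW\|^2\quad(1\le j\le s).\]

\begin{lemma}\label{energy}
For $0\le j\le s$ there is a functional $\cQ_j$, equivalent to $\|\nabla^jW\|^2$, such that
\begin{equation}\label{Qj}
\frac d{dt}\cQ_j+\nu\|\nabla^{j+1}u\|^2+\frac12\|\nabla^j\nq g\|^2\le C\mathcal N_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi''(\rho)=P'(\rho)/\rho$ and $\Pi(1)=\Pi'(1)=0$; in case (I) take $\Pi=0$. For $\cQ_0=\int(2\Pi(\rho)+\rho|u|^2+\rho\av{g^2})$, the equations give
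\[\frac12\frac d{dt}\cQ_0+\int\rho\big(\nu|\nabla u|^2+|\nq g|_\sH^2\big)=\int\rho\av{g\,\kappa q\cdot\nq g}-\nu\int u\cdot\kappa\nabla\rho\le C\delta\cD .\]
This proves the case $j=0$.

Let $|\alpha|=j\ge1$. Then $Z=\partial^\alpha W$ solves \eqref{lin} with
\begin{align*}
R_1&=-[\partial^\alpha,u\cdot\nabla]n,\qquad R_2=-[\partial^\alpha,u\cdot\nabla]u-[\partial^\alpha,\beta(n)\mathbb I-\tau]\nabla n,\\
F&=\sum_{0<\alpha'<\alpha}\binom{\alpha}{\alpha'}(\partial^{\alpha'}\kappa)q\,\partial^{\alpha-\alpha'}g-\mathcal B[\partial^\alpha,u\cdot\nabla]g .
\end{align*}
Each term is a product of two factors. Each factor carries at least one derivative of $n,u,g,\beta(n)$ or $\tau$, and there are $j+1$ derivatives in total. We apply Lemma \ref{moser} to the first derivatives and use \eqref{sob}:
\[\|F\|\le C\cD^{1/2}\|\nabla^jW\|,\qquad \|R\|\le C\cD^{1/2}\|\nabla^jW\|+C\|\nabla n\|_{L^\infty}\|\nabla^j\nq g\| .\]
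Since $\nu>0$, we have $\nabla\partial^\alpha u\in L^2(0,T;L^2)$, and Proposition \ref{key} applies. Let $\cQ_j$ be the sum of $\cQ[\partial^\alpha W]$ over the components of $\nabla^jW$. Then \eqref{Qj} follows from \eqref{keyest} and Young's inequality, because $\|\nabla n\|_{L^\infty}^2\le C\cD\le Cb$.
\end{proof}

The dissipation of $(n,u)$ comes from the equation of the second moment. Let $\omega(\xi)=|\xi|(1+|\xi|^2)^{-1/2}$. This multiplier plays the role of the high-frequency test functions of \cite{LWW}.

\begin{lemma}\label{diss}
For $0\le j\le s$ there is a functional $I_j$ with $|I_j|\le C\|\nabla^jW\|^2$ such that
\begin{equation}\label{Ij}
\frac d{dt}I_j+c\|\omega(D)\nabla^j(n,u)\|^2\le C\|\nabla^j\nq g\|^2+C\nu\|\nabla^{j+1}u\|^2+C\mathcal N_j .
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{lin0}$_3$ with $q\otimes q$ and take the divergence. Then $z=\dv m[g]$ satisfies
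\[z_t=a_0(\Delta u+\nabla\dv u)-2\dv\tau+\dv\av{S_3\otimes q+q\otimes S_3}.\]
Put
\[I=\frac{\operatorname{Re}\big[(\hat z+\frac{a_0}2i\xi\hat n)\cdot\overline{\hat u}\big]}{1+|\xi|^2},\qquad \Xi=(1+|\xi|)|\nq\hat g|_\sH+\nu|\xi|^2|\hat u|+|\hat S| .\]
We have $|I|\le C|\hat W|^2$, $|\hat z|\le C\Xi$ and $|\hat u_t+i\beta_0\xi\hat n|\le C\Xi$. The equations for $z$, $n$ and $u$ therefore give
\[(1+|\xi|^2)I_t+\frac{a_0}2|\xi|^2\big(\beta_0|\hat n|^2+|\hat u|^2\big)\le C|\xi|\,|(\hat n,\hat u)|\,\Xi+C\Xi^2 .\]
Since $\nu\le1$, it follows that
\[I_t+c\,\omega^2|(\hat n,\hat u)|^2\le C|\nq\hat g|_\sH^2+C\nu|\xi|^2|\hat u|^2+C(1+|\xi|^2)^{-1}|\hat S|^2 .\]
Let $I_j=\int|\xi|^{2j}I\,d\xi$. For $j=0$ the last term contributes at most $C\|S\|^2\le C\delta^2\cD$. For $j\ge1$, by Lemma \ref{moser}, it contributes at most
\[C\|\nabla^{j-1}S\|^2\le C\mu\|\nabla^jW\|^2+C\delta^2\|\nabla^j\nq g\|^2 .\qedhere\]
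\end{proof}

\begin{proof}[Proof of Proposition \ref{ap}]
Fix a small constant $\epsilon_1>0$ and set
\[\cH_j=\cQ_j+\epsilon_1I_j,\qquad \cD_j=\|\omega(D)\nabla^j(n,u)\|^2+\|\nabla^j\nq g\|^2+\nu\|\nabla^{j+1}u\|^2 .\]
Then $\cH_j$ is equivalent to $\|\nabla^jW\|^2$, and the two lemmas give
\begin{equation}\label{Hj}
\frac d{dt}\cH_j+c\cD_j\le C\mathcal N_j,\qquad 0\le j\le s .
\end{equation}
The sum $\cH=\sum_{j=0}^s\cH_j$ is equivalent to $\|W\|_{H^s}^2$, and $\sum_{j=0}^s\cD_j$ is equivalent to $\cD$. For $j\ge1$ we have $\|\nabla^jW\|\le C\min\{\delta,\cD^{1/2}\}$. Hence $\mathcal N_j\le Cb\cH+C\delta\cD$ for all $j$. For small $\delta$, we obtain
\begin{equation}\label{H}
\frac d{dt}\cH+c\cD\le Cb\cH .
\end{equation}
Since $\int_0^Tb\,dt\le C\delta$, Gronwall's inequality completes the proof.
\end{proof}

Choose $\theta_0$ so small that $\max\{C_1,1\}\theta_0\le\delta/2$. Propositions \ref{local} and \ref{ap} and a continuity argument give, for each $\nu\in(0,1]$, a global solution $W^\nu$ which satisfies \eqref{apriori} and \eqref{bound}.

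It remains to pass to the limit and to prove uniqueness. Let $W$ be a strong solution with viscosity $\nu\in[0,1]$ which satisfies \eqref{apriori}. Let $W'$ be any strong solution with the same data, with viscosity $\nu'\in[0,1]$ and dissipation $\cD'$. Then $Z=W-W'$ solves \eqref{lin} with
\begin{align*}
R_1&=-v\cdot\nabla n',\qquad F=-KqG-\mathcal B(v\cdot\nabla g'),\\
R_2&=-v\cdot\nabla u'-(\beta(n)-\beta(n'))\nabla n'+\tau[G]\nabla n'+(\nu-\nu')\Delta u' .
\end{align*}
Here $K\in L^\infty(0,T;H^{s-1})$, so Proposition \ref{key} applies even if $\nu=0$. We estimate $K$ and $\nabla W'$ in $L^\infty$ and find
\begin{equation}\label{diff}
\frac d{dt}\cQ[Z]\le C\big(b+\cD^{1/2}+(\cD')^{1/2}+\cD'\big)\cQ[Z]+C|\nu-\nu'|^2(\cD')^{1/2},
\end{equation}
where $C$ also depends on a bound for $\|n'\|_{L^\infty}$.

For $\nu,\nu'>0$, \eqref{diff} gives $\sup_{[0,T]}\|W^\nu-W^{\nu'}\|\le C_T|\nu-\nu'|$. By interpolation, $W^\nu$ converges in $C([0,T];H^{s-1})$ to a limit $W^0$ as $\nu\to0$, for every $T$. Also $\nq g^\nu$ and $\tau^\nu$ converge weakly in $L^2(0,T;H^s)$. Every product in \eqref{sys} has at most one weakly convergent factor. So $W^0$ solves \eqref{sys} with $\nu=0$, and it inherits \eqref{apriori}, \eqref{bound} and the rate $C_T\nu$. Lemma \ref{micro} gives $\frac12\le f\le\frac32$. Uniqueness follows from \eqref{diff} with $\nu=\nu'$. This proves Theorem \ref{T1}.\hfill$\Box$

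\section{Proof of Theorem \ref{T2}}\label{s4}
Let $d=3$. We work with $\nu>0$. All constants are independent of $\nu$, and the upper bounds pass to $\nu=0$ by lower semicontinuity. Set
\[\Gamma(t)=\operatorname*{ess\,sup}_{\xi\in\R^3}\Big(\sup_{t'\le t}|\hat W(t',\xi)|^2+\int_0^t|\nq\hat g(t',\xi)|_\sH^2\,dt'\Big)^{1/2}.\]

\subsection{Estimates of the low-frequency part}
\begin{lemma}\label{low}
For all $t\ge0$, $\ \Gamma(t)\le C(L+\theta)$ and $\cH(t)\le C(L+\theta)^2(1+t)^{-3/2}$. Moreover,
\begin{equation}\label{L1}
\int_0^\infty\cD^{1/2}\,dt\le C(L+\theta).
\end{equation}
\end{lemma}

\begin{proof}
In the energy identity for the Fourier transform of \eqref{lin0}, the linear coupling terms cancel. So, for a.e.\ $\xi$,
\[\partial_t\big(\beta_0|\hat n|^2+|\hat u|^2+|\hat g|_\sH^2\big)+|\nq\hat g|_\sH^2\le C|\hat W||\hat S|+C|\hat S|^2 .\]
Each term of $S$ is, up to the bounded multiplier $\mathbb P$, a product of two $L^2$ functions. This gives $|\hat S|\le C\cH^{1/2}\cD^{1/2}$. By \eqref{bound},
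\begin{equation}\label{Gam}
\Gamma(t)\le CL+C\theta^2+C\theta\Big(\int_0^t\cH\,dt'\Big)^{1/2}<\infty .
\end{equation}
Let $0<r\le1$. Since $\omega^2\ge r^2/2$ for $|\xi|\ge r$, we have
\begin{equation}\label{split}
\cD_j\ge cr^2\cH_j-C\Gamma^2r^{2j+5},\qquad 0\le j\le s .
\end{equation}
Summing over $j$ and using \eqref{H}, we get $\frac d{dt}\cH+cr^2\cH\le Cb\cH+C\Gamma^2r^5$. Lemma \ref{ode} yields
\[\cH(t)\le C\big(\theta^2+\Gamma(t)^2\big)(1+t)^{-3/2}.\]
We insert this into \eqref{Gam} and obtain $\Gamma(t)\le C(L+\theta)+C\theta\Gamma(t)$. For small $\theta_0$ this proves the first two claims.

By \eqref{H}, $\int_t^\infty\cD\,dt'\le C\cH(t)$. The Cauchy--Schwarz inequality then gives $\int_{2^i}^{2^{i+1}}\cD^{1/2}dt\le C(L+\theta)2^{-i/4}$ for $i\ge0$, and $\int_0^1\cD^{1/2}dt\le C\theta$. Summation proves \eqref{L1}.
\end{proof}

\subsection{Decay rates up to the highest order}
In $\R^3$ we have $\|\varphi\|_{L^\infty}\le C\|\nabla\varphi\|_{H^1}$ for $\varphi\in H^2$, so $\mu\le C\cD\le Cb$. For $1\le j\le s$, \eqref{Hj} and \eqref{split} give
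\[\frac d{dt}\cH_j+cr^2\cH_j\le C(b+\cD^{1/2})\cH_j+C\Gamma^2r^{2j+5}.\]
The coefficient $b+\cD^{1/2}$ is integrable by \eqref{L1}. Hence Lemma \ref{ode} gives \eqref{dec1}, including the case $j=s$.

For $j\le s-1$, equation \eqref{lin0}$_3$ and Lemma \ref{moser} give
\[\frac d{dt}\|\nabla^jg\|^2+2k\|\nabla^jg\|^2\le\|\nabla^j(\kappa q+S_3)\|^2\le C\|\nabla^{j+1}W\|^2 .\]
Together with \eqref{dec1}, this proves \eqref{dec2}. By \eqref{L1}, all coefficients in \eqref{diff} are integrable on $(0,\infty)$, uniformly in $\nu,\nu'>0$. Gronwall's inequality and the limit $\nu'\to0$ give \eqref{dec3}.

\subsection{Optimality of the decay rates}
Let $Y=(\beta_0|\hat n|^2+|\hat u|^2)^{1/2}$. The first two equations of \eqref{lin0} imply
\[|\partial_tY|\le C\big(|\xi|^2|\hat u|+|\xi||\nq\hat g|_\sH+|\hat S|\big).\]
By Lemma \ref{low} and \eqref{bound}, $\int_0^\infty|\hat S|\,dt\le C\theta(L+\theta)$. Therefore
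\[|Y(t,\xi)-Y(0,\xi)|\le C(L+\theta)\big(|\xi|^2t+|\xi|\sqrt t+\theta\big).\]
Choose $r_0\in(0,\theta]$ so that the lower bound on the data holds for $|\xi|\le r_0$. If $C_*$ is large enough, then $Y(t,\xi)\ge\frac12Y(0,\xi)$ for a.e.\ $|\xi|\le r_0(1+t)^{-1/2}$. This bound passes to $\nu=0$ by convergence in $L^2$. Integrating $|\xi|^{2j}Y^2$ over this ball gives \eqref{dec4}, and Theorem \ref{T2} is proved.\hfill$\Box$

\appendix
\section{Appendix}
\subsection{Estimates on the Fokker--Planck operator}
Fix $\sigma\in(\frac12,1)$ with $2\sigma<1+k$. This is possible for every $k>0$, and it ensures $y^{-\sigma}\in\sH$. Let $\chi_\epsilon=\chi(y/\epsilon)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The first lemma is a variant of the Hardy inequalities in \cite{M08}.

\begin{lemma}\label{hardy}
For $\varphi\in\sV$ and $0<\epsilon\le1$, we have $\av{\nq\varphi}=\av{\varphi\nq U}$ and
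\begin{align}
|y^{-\sigma}\varphi|_\sH&\le C|\varphi|_\sV,\label{H1}\\
\av{y^{-1}|\varphi|}&\le C\epsilon^{\sigma-1}|\varphi|_\sH+C\epsilon^\sigma|\nq\varphi|_\sH .\label{H2}
\end{align}
\end{lemma}

\begin{proof}
Since $M$ is radially decreasing, dilation and mollification show that $C^\infty(\overline B)$ is dense in $\sV$. So let $\varphi$ be smooth. For $a>-1$ and Lipschitz $\phi$, integration of $\dv_q(qy^{a+1}\phi)$ gives
\[2(a+1)\int_By^a\phi\,dq=\int_By^{a+1}\big((d+2a+2)\phi+q\cdot\nq\phi\big)\,dq .\]
Take $a=k-2\sigma$ and $\phi=\varphi^2$. Since $y^{a+1}\le y^{a/2}y^{k/2}$, the Cauchy--Schwarz inequality gives \eqref{H1}. Next take $a=k-1$ and $\phi=\chi_\epsilon|\varphi|$. Then
\[\av{y^{-1}\chi_\epsilon|\varphi|}\le C\av{\mathbf 1_{y\le2\epsilon}\,(\epsilon^{-1}|\varphi|+|\nq\varphi|)} .\]
Now \eqref{H2} follows from $\mathbf 1_{y\le2\epsilon}\le(2\epsilon)^\sigma y^{-\sigma}$, from $y^{-1}(1-\chi_\epsilon)\le\epsilon^{\sigma-1}y^{-\sigma}$, and from $y^{-\sigma}\in\sH$. The identity holds for smooth $\varphi$ because $M=0$ on $\partial B$. It extends to $\sV$ by \eqref{H2}.
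\end{proof}

\begin{lemma}\label{BE}
For $\varphi$ in the domain of the self-adjoint operator $\cL$ on $\sH$,
\begin{equation}\label{bochner}
|\nq^2\varphi|_\sH^2+2k|\nq\varphi|_\sH^2\le|\cL\varphi|_\sH^2 .
\end{equation}
In particular, $\cL\ge2k$ on functions with zero mean. Moreover, $e^{-t\cL}$ is a contraction on $L^\infty(B)$, and
\begin{equation}\label{grad}
|\nq e^{-t\cL}\varphi|_{L^\infty(B)}\le e^{-2kt}|\nq\varphi|_{L^\infty(B)},\qquad
|\nq e^{-t\cL}\varphi|_{L^\infty(B)}\le t^{-1/2}e^{-kt}|\varphi|_{L^\infty(B)} .
\end{equation}
\end{lemma}

\begin{proof}
We have $\nq^2U\ge2k\mathbb I$. Let $\cL_r$ be the Neumann realization of $-\Delta_q+\nq U\cdot\nq$ on the ball $B_r$, $r<1$, where the coefficients are smooth. Bochner's formula gives
\[\tfrac12\cL_r|\nq w|^2\le\nq w\cdot\nq\cL_rw-|\nq^2w|^2-2k|\nq w|^2\]
pointwise. If $w$ satisfies the Neumann condition, the outer normal derivative of $|\nq w|^2$ is $-\frac2r|\nq w|^2\le0$. Integration against $M$ gives \eqref{bochner} on $B_r$.

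For $w=e^{-t\cL_r}\varphi$, the maximum principle applies to $w$, to $e^{4kt}|\nq w|^2$ and to $w^2+2t|\nq w|^2$. This gives the contraction property, the first bound in \eqref{grad}, and $|\nq w|\le(2t)^{-1/2}|\varphi|_{L^\infty}$. Using the last two bounds on time intervals of length $t/2$, we get the second bound in \eqref{grad}.

Now let $r\to1$, and extend functions and their gradients by zero. By the energy estimates and the uniqueness of variational solutions, $(1+\cL_r)^{-1}\varphi$ and $e^{-t\cL_r}\varphi$ converge weakly to $(1+\cL)^{-1}\varphi$ and $e^{-t\cL}\varphi$. For $w_r=(1+\cL_r)^{-1}\varphi$, the identity $|w_r|_\sH^2+|\nq w_r|_\sH^2=\av{\varphi w_r}$ shows that the convergence is strong. So $\cL_rw_r=\varphi\mathbf 1_{B_r}-w_r$ converges strongly as well. All the bounds pass to the limit by lower semicontinuity.

Finally, \eqref{bochner} gives $2k\cL\le\cL^2$, and the kernel of $\cL$ consists of the constants. This is the spectral gap.
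\end{proof}

\begin{lemma}\label{smooth}
For $F\in\sV^d$ and $t>0$,
\[|e^{-t\cL}\nq^*F|_\sX\le\gamma(t)|F|_\sV,\qquad \gamma(t)=Ct^{\sigma-\frac32}e^{-kt}.\]
Since $\sigma>\frac12$, the function $\gamma$ is integrable on $(0,\infty)$.
\end{lemma}

\begin{proof}
The function $w=e^{-t\cL}\nq^*F$ has zero mean. Let $t\le1$ and $\epsilon=\sqrt t$. By \eqref{H1},
\[|\chi_\epsilon F|_\sH\le C\epsilon^\sigma|F|_\sV,\qquad
|\nq^*((1-\chi_\epsilon)F)|_\sH\le C|\nq F|_\sH+C|y^{-1}\mathbf 1_{y\ge\epsilon}F|_\sH\le C\epsilon^{\sigma-1}|F|_\sV .\]
The operator $\cL^{-1/2}\nq^*$ is bounded from $\sH^d$ to $\sH$. So the spectral theorem and \eqref{bochner} give
\[|\nq w|_\sH=|\cL^{1/2}w|_\sH\le C\epsilon^{\sigma-2}|F|_\sV,\qquad |\nq^2w|_\sH\le|\cL w|_\sH\le C\epsilon^{\sigma-3}|F|_\sV .\]
Applying \eqref{H2} to $\nq w$, we obtain $|w|_\sX\le C\epsilon^{2\sigma-3}|F|_\sV$. For $t\ge1$, \eqref{H2}, \eqref{bochner} and the spectral gap give $|w|_\sX\le C|\cL w|_\sH\le Ce^{-2kt}|F|_\sH$.
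\end{proof}

\subsection{Some useful inequalities}
The next lemma contains the classical Gagliardo--Nirenberg--Moser estimates \cite[Chapter 13, \S3]{Tay}. Their proof by integration by parts applies to functions with values in a Hilbert space.

\begin{lemma}\label{moser}
For integers $0\le i\le j$,
\[\big\|\,|\nabla^iY|\,|\nabla^{j-i}Y'|\,\big\|\le C\|Y\|_{L^\infty}\|\nabla^jY'\|+C\|Y'\|_{L^\infty}\|\nabla^jY\| .\]
If $j\ge1$ and $\|n\|_{L^\infty}\le1$, then $\|\nabla^j\beta(n)\|\le C\|\nabla^jn\|$.
\end{lemma}

\begin{lemma}\label{ode}
Let $0\le j\le s$, let $0\le\lambda\in L^1(0,\infty)$, and let $\Gamma\ge0$ be nondecreasing. Suppose that $h\ge0$ is locally absolutely continuous and that, for a.e.\ $t$ and all $r\in(0,1]$,
\[h'+cr^2h\le\lambda h+C\Gamma^2r^{2j+5}.\]
Then $h(t)\le Ce^{\|\lambda\|_{L^1}}\big(h(0)+\Gamma(t)^2\big)(1+t)^{-j-\frac32}$.
\end{lemma}

\begin{proof}
Take $r^2=A/(A+t)$ with $A=(j+2)/c$. Then $\tilde h=(A+t)^{j+2}h$ satisfies $\tilde h'\le\lambda\tilde h+C\Gamma^2(A+t)^{-1/2}$. The claim follows from Gronwall's inequality.
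\end{proof}

\end{document}
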